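\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Tails of singularities and plane quintics]{Tails of curve singularities and limits of plane quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H10, 14H20, 14H50}

\begin{abstract}
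We give a short proof of Deopurkar's theorem that the closure of the plane quintic locus meets the boundary of $\Mbar_6$ in thirteen explicitly described divisors. A dimension count shows that, apart from a double conic with a line, it is enough to consider quintics with a single singular point. Projection from that point then identifies the divisor.
\end{abstract}

\maketitle

\section{Introduction}

A degenerating family of smooth plane curves has two natural limits: a plane curve, which may be very singular, and a Deligne--Mumford stable curve. It is an old problem to say which stable curves arise in this way. Five is the lowest degree in which plane curves are special in moduli, and in this degree the problem was solved by Deopurkar \cite{Deo}. His proof regards a quintic as a tetragonal curve, and a tetragonal curve as a cover of the stack $[\overline M_{0,4}/\mathfrak S_4]$.

The direct approach, which computes the stable limit from the planar one, seems to require a study of every singular quintic and all of its smoothings. We show that very few singular quintics matter, and that these can be treated by hand.

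\subsection{Results}
Write $Q\subset\M_6$ for the locus of smooth plane quintics, $\overline Q$ for its closure in $\Mbar_6$, and $\Delta=\Mbar_6\setminus\M_6$. Let $B_i\subset\Mbar_6$ be the closure of the locus of curves described in row $i$ of Table~\ref{tab:main}. The numbering agrees with \cite{Deo}.

\begin{theorem}[Deopurkar {\cite[Theorem~1.2]{Deo}}]\label{thm:main}
The loci $B_1,\dots,B_{13}$ are distinct irreducible divisors in $\overline Q$, and
\[
\overline Q\cap\Delta=B_1\cup\dots\cup B_{13}.
\]
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r p{.38\textwidth} p{.31\textwidth} l}
\hline
$i$ & $X$ & $Y$ & Source\\
\hline
\multicolumn{4}{l}{\emph{An irreducible curve with one node and normalization $X$}}\\
1 & normalization of a one-nodal plane quintic, glued back to that quintic & & $A_1$\\
2 & hyperelliptic, genus 5 & & double conic\\
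\hline
\multicolumn{4}{l}{\emph{Smooth curves $X$ and $Y$ meeting at one point $p$}}\\
3 & normalization of a one-cuspidal plane quintic; $p$ over the cusp & genus 1 & $A_2$\\
4 & Maroni special, genus 4; the $g^1_3$ ramified at $p$ & genus 2; $p$ Weierstrass & $A_4$\\
5 & plane quartic; $p$ on a bitangent & hyperelliptic, genus 3; $p$ Weierstrass & $A_6$\\
6 & plane quartic; $K_X\sim 4p$ & hyperelliptic, genus 3 & $A_7$, reducible\\
7 & genus 2 & hyperelliptic, genus 4; $p$ Weierstrass & $A_8$\\
8 & genus 1 & hyperelliptic, genus 5 & $A_{11}$, reducible\\
\hline
\multicolumn{4}{l}{\emph{Smooth curves $X$ and $Y$ meeting at two points $p,q$}}\\
9 & Maroni special, genus 4; $p,q$ in one fiber of the $g^1_3$ & genus 1 & $A_3$\\
10 & hyperelliptic, genus 3 & genus 2; $p$ Weierstrass & $D_5$\\
11 & plane quartic; the line $pq$ tangent at a third point & genus 2; $p,q$ conjugate & $A_5$\\
12 & genus 2 & hyperelliptic, genus 3; $p,q$ conjugate & $A_7$\\
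\hline
\multicolumn{4}{l}{\emph{Smooth curves $X$ and $Y$ meeting at three points}}\\
13 & hyperelliptic, genus 3 & genus 1 & $D_4$\\
\hline
\end{tabular}
\medskip
\caption{The general curve of $B_i$ and the singular quintic that produces it}
\label{tab:main}
\end{table}

\subsection{Connection between boundary divisors and singular quintics}
Stable reduction replaces each singular point of a curve by a pointed curve, called its \emph{tail}. An $A_n$ or $D_n$ singularity imposes $n$ conditions on a quintic, while its tail has $n-1$ moduli. So each singular point costs one dimension, and GIT stable quintics with $k$ singular points give at most a $(12-k)$-dimensional family of stable curves. Since $\overline Q\cap\Delta$ has pure dimension $11$, we may discard everything with $k\ge2$. Among the remaining semistable quintics, only a double conic with a transverse line needs attention, and all of its stable limits lie in $B_2$.

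\subsection{Relationship with previous work}
The proof in \cite{Deo} first constructs a compact moduli space of covers of a stacky curve. It then sorts the relevant boundary divisors into eight types and works through the ways of gluing curves on orbifold scrolls, using limiting theta characteristics to separate quintics from other tetragonal curves. Our proof needs none of these steps. In particular, we neither use nor reprove the compactification theorem \cite[Theorem~1.1]{Deo}.

The singular quintics in the last column of Table~\ref{tab:main}, except the one in row~2, appear in \cite[Table~1]{Deo}. They were found there after the theorem had been proved. Deopurkar points out that they do not show the list to be complete, and asks why only $A$ and $D$ singularities are needed. The reduction above supplies the completeness and an explanation.

The ingredients have a history. Tails were studied by Hassett \cite{Has}, and Proposition~\ref{prop:tails} is known from his work and Fedorchuk's \cite{Fed}. We prove it using Pinkham's device of completing a weighted homogeneous deformation \cite{Pin}. The GIT of quintics goes back to Mumford \cite[Chapter~4]{GIT}; see also \cite[\S3]{Laz}. Lemma~\ref{lem:versal} is a special case of known versality theorems, whose relation to the Cayley--Bacharach theorem is explained in \cite{Dim}. We include the short proofs of all three facts. The rescaling at a multiple conic follows Shah's treatment of sextics \cite{Sha}. For quintics it leads to the curves on $\P(1,1,4)$ that occur in \cite{Hac} and \cite{ADL}.

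The closest precedent for our plan is the work on intermediate Jacobians of cubic threefolds by Casalaina-Martin and Laza \cite{CML1}, continued with Grushevsky and Hulek \cite{CGHL}. It also combines GIT, versality and tails, and treats one orbit with non-isolated singularities separately. The principle that divisors come from curves with a single singularity appears in \cite[\S3]{CML2}, by way of wonderful blow-ups. Here a dimension count takes their place.

\subsection{Outline of the paper}
Section~\ref{sec:tails} describes tails. Section~\ref{sec:plane} reduces the problem to quintics with one singular point and the double conic. Section~\ref{sec:limits} computes the limits of these curves (Propositions~\ref{prop:red}, \ref{prop:irr} and~\ref{prop:conic}) and deduces Theorem~\ref{thm:main}.

\subsection{Notation and conventions}
The ground field is $\CC$. A \emph{smoothing} of a curve $C$ is a flat projective family over a small disk with coordinate $t$, whose central fiber is $C$ and whose other fibers are smooth and connected. For a set $\Sigma$ of plane quintics, $\Lim(\Sigma)\subset\overline Q$ is the set of stable limits of smoothings, in the plane, of members of $\Sigma$. The dimension of a subset of a moduli space means that of its closure.

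The \emph{pointed normalization} of a reduced curve is its normalization, marked at the preimages of the singular points. The singularities $A_n$ and $D_n$ are $y^2=x^{n+1}$ and $xy^2=x^{n-1}$, and we call $n$ their \emph{index}. A non-hyperelliptic curve of genus 4 is \emph{Maroni special} if its canonical model lies on a quadric cone, or equivalently if it has a $g^1_3$ whose double is canonical. We use several times that a curve of genus at least 3 with a base point free $g^1_3$ is not hyperelliptic. Finally, $S_d$ is the space of forms of degree $d$ in $x,y,z$.

\section{Tails of curve singularities}\label{sec:tails}
We first recall why stable reduction is a local operation, and then carry it out for $A$ and $D$ singularities.

\subsection{Local stable reduction}
Consider a smoothing of a reduced curve $C$. Its total space is a normal surface. By the semistable reduction theorem, after a base change $t\mapsto t^k$ the minimal resolution of this surface has a reduced nodal central fiber. Contract the exceptional $(-2)$-curves. What remains over a singular point $o\in C$, other than a node, is a connected nodal curve that meets the proper transform of $C$ once for each branch at $o$. Marked at these points, it is a stable pointed curve, and it is unchanged by further base change. We call it the \emph{tail} at $o$. Over a node no curve remains, and we define the tail to be $(\P^1,0,\infty)$.

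The construction has two immediate consequences (compare \cite[\S3]{Has}).
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The tail at $o$ depends only on the analytic germ of the smoothing at $o$.
\item\label{T2} The stable limit is obtained by gluing the tails to the pointed normalization of $C$ and stabilizing. The same holds for families marked by disjoint sections through smooth points of $C$.
\end{enumerate}
Gluing and stabilizing are morphisms of moduli spaces, so the stable limit varies algebraically with the pointed normalization and the tails. By a \emph{tail of a singularity} we mean its tail in some smoothing of some curve having that singularity.

Now let $C$ be a reduced member of a family of curves on a smooth surface, with smooth base. Let $Z$ be the singular scheme of $C$, cut out by a local equation and its two partial derivatives. The family is \emph{versal at $C$} if the first order variations of the equation span $H^0(\O_Z(C))$. In that case, the classifying map from the base to the product of the miniversal deformation spaces of the singular points is a submersion \cite[\S II.1]{GLS}.

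\begin{lemma}\label{lem:lift}
Suppose that a family is versal at $C$, and choose a tail of each singularity of $C$. Then some smoothing of $C$ within the family has exactly these tails.
\end{lemma}
\begin{proof}
Each chosen tail comes from an arc in a miniversal deformation space. Lift the product of these arcs along the submersion and apply \ref{T1}.
\end{proof}

\subsection{Tails of $A$ and $D$ singularities}
\begin{definition}[$T_\xi$]
Let $T_{A_{2k}}$ be the locus of smooth hyperelliptic curves of genus $k$ marked at a Weierstrass point. Let $T_{A_{2k+1}}$ be the locus of those marked at two distinct conjugate points. For $k\le1$ these conditions are vacuous. Let $T_{D_n}$ consist of the members of $T_{A_{n-1}}$ with one more marked point, placed arbitrarily.
\end{definition}
Counting branch points shows that $T_\xi$ is irreducible of dimension $n-1$ when $\xi$ has index $n$.

\begin{proposition}\label{prop:tails}
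Let $\xi$ be $A_n$ or $D_n$. Every member of $T_\xi$ is a tail of $\xi$, and every tail of $\xi$ lies in the closure $\overline T_\xi$.
\end{proposition}
\begin{proof}
For $A_1$ this holds by convention. In the other cases the miniversal deformations are
\begin{align*}
A_n&:\quad y^2=x^{n+1}+a_1x^{n-1}+\dots+a_n,\\
D_n&:\quad xy^2+a_ny=x^{n-1}+a_1x^{n-2}+\dots+a_{n-1}.
\end{align*}
Complete each fiber by adding the smooth points over $x=\infty$ and, for $D_n$, the smooth point $(x,y)=(0,\infty)$. Mark the added points. This gives a projective family of pointed curves over $\CC^n$. Its smooth fibers are exactly the members of $T_\xi$. For $D_n$, this is seen by putting $u=2xy+a_n$, which gives
\[
u^2=4x^n+4a_1x^{n-1}+\dots+4a_{n-1}x+a_n^2
\]
with the extra marked point at $(x,u)=(0,-a_n)$.

Any germ of a smoothing of $\xi$ is induced by an arc in $\CC^n$. Pull the completed family back to this arc. The normalization of the central fiber is a disjoint union of copies of $\P^1$, each with one marked point and one point over the singularity. Stabilization contracts all of them, so by \ref{T2} the pointed stable limit is the tail itself. Hence the tail lies in $\overline T_\xi$.

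Conversely, the equations are homogeneous for positive weights on $x$, $y$ and the $a_i$. The $\CC^*$-orbit of any point with a smooth fiber therefore gives an arc through $0$ along which the pointed fibers for $t\neq0$ are all isomorphic. The tail of this arc is that fiber.
\end{proof}

\section{Degenerations of quintics in the plane}\label{sec:plane}
In this section we choose a good planar limit for each family, and then discard the planar limits that cannot contribute a divisor.

\subsection{Semistable quintics}
\begin{proposition}\label{prop:git}
Every point of $\overline Q$ lies in $\Lim(C)$ for a quintic $C$ of one of the following types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item a reduced quintic whose singularities, if any, are of type $A_n$, $D_4$ or $D_5$;
\item $x(yz-\alpha x^2)(yz-\beta x^2)=0$ with $\alpha\ne\beta$;
\item $x(yz-x^2)^2=0$.
\end{enumerate}
Quintics of type \textup{(I)} are GIT stable.
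\end{proposition}
\begin{proof}
By the Hilbert--Mumford criterion \cite[Theorem~2.1]{GIT}, a form $F\in S_5$ fails to be stable exactly when there are coordinates and weights $0\le a\le b$, with $b>0$, such that every monomial $x^iy^j$ of $F(x,y,1)$ satisfies
\begin{equation}\label{eq:HM}
3(ai+bj)\ge5(a+b).
\end{equation}
It is unstable exactly when all the inequalities can be made strict.

Suppose \eqref{eq:HM} holds. Then $x^3$, $x^2y$ and the monomials dividing them are absent. If $y^2$ occurs, then $b\ge5a$. This excludes $x^5$, $x^4y$ and the monomials dividing them, so $y^2$ divides $F$. If $y^2$ does not occur, then the origin has multiplicity at least 3, and the cubic term is divisible by $y^2$. Such a point is a $D_5$ only if both $xy^2$ and $x^4$ occur. That would need $b\ge2a$ and $7a\ge5b$, which is impossible. So quintics of type (I) are stable.

A point of $\overline Q$ is the stable limit of a one-parameter family $F_t$ of smooth quintics. By semistable reduction in GIT (see \cite[Proposition~2.1]{Sha}), after a base change and a change of coordinates over the punctured disk we may assume that $F_0$ is semistable. The weights $(0,1)$ show that $F_0$ contains no multiple line. The weights $(3,4)$ show that it has no point of multiplicity at least 4, and no point whose tangent cone is a triple line. If $F_0$ is non-reduced, it is therefore a double smooth conic with a transverse line, which is type (III).

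Suppose $F_0$ is reduced and not of type (I). Then in suitable coordinates $F_0(x,y,1)$ has lowest term $xy^2$ and no $x^4$ term. Thus every monomial $x^iy^jz^k$ of $F_0$ has $j-k=i+2j-5\ge0$. The family $F_{t^6}(x,ty,t^{-1}z)$ has the same stable limit as $F_t$. Its central fiber consists of the terms of $F_0$ with $j=k$, so it has the form $x(yz-\alpha x^2)(yz-\beta x^2)$. This form lies in the closure of the $\SL_3$-orbit of $F_0$, so it is semistable, and $(\alpha,\beta)\ne(0,0)$. It is thus of type (II) or, after rescaling $y$, of type (III).
\end{proof}

\subsection{The dimension count}
\begin{lemma}\label{lem:versal}
The family of all plane quintics is versal at every curve of type \textup{(I)}.
\end{lemma}
\begin{proof}
The singular scheme $Z$ is finite, and by Euler's relation it is cut out by the three partial derivatives of the equation. These are linearly independent, as the curve is not a cone. Two general combinations of them cut out a finite complete intersection, which lies on only a pencil of quartics. So $Z$ is a proper subscheme of a complete intersection of type $(4,4)$.

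By the Cayley--Bacharach theorem \cite[Theorem~CB7]{EGH}, a proper subscheme of a finite plane complete intersection of type $(d,e)$ imposes independent conditions on forms of degree $d+e-3$. Here this degree is $5$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $\Sigma$ be the locus of quintics of type \textup{(I)} with exactly $k$ singular points, of prescribed types with indices $n_1,\dots,n_k$. If $\Sigma$ is non-empty, then $\Sigma/\PGL_3$ has pure dimension $12-\sum n_i$, and
\[
\dim\Lim(\Sigma)\le12-k.
\]
The stable limits arising from all the quintics of type \textup{(II)} form a set of dimension at most $10$.
\end{proposition}
\begin{proof}
In the miniversal deformation of a simple singularity of index $n$, the indices of the singularities of a non-central fiber add up to less than $n$ (see \cite[\S2]{CML2}). So $\Sigma$ is locally the fiber over the origin of the submersion given by Lemma~\ref{lem:versal}, and it has codimension $\sum n_i$ in $\P^{20}$. The orbits in $\Sigma$ have dimension 8 by stability. This proves the first claim. By \ref{T2} and Proposition~\ref{prop:tails},
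\[
\dim\Lim(\Sigma)\le\Bigl(12-\sum n_i\Bigr)+\sum(n_i-1)=12-k.
\]

A curve of type (II) has two $D_6$ points, together with a node if $\alpha\beta=0$. Its pointed normalization is a union of two-pointed rational curves, which have no moduli. The tails contribute $5+5$ parameters.
\end{proof}

\section{Boundary divisors of the quintic locus}\label{sec:limits}
It remains to find the limits of the quintics of type (I) with one singular point, and of the quintic of type (III). In type (I), every tail occurs in a smoothing in the plane, by Lemmas~\ref{lem:lift} and~\ref{lem:versal}. So in that case we only have to determine the pointed normalizations.

\subsection{Reducible quintics with one singular point}
\begin{proposition}\label{prop:red}
A reducible quintic of type \textup{(I)} with one singular point is either a smooth quartic with a hyperflex line, or a smooth cubic with a smooth conic meeting it at a single point. The closures of the corresponding sets of limits are $B_6$ and $B_8$. Both are irreducible of dimension $11$.
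\end{proposition}
\begin{proof}
Split the quintic into two curves, of degrees $4$ and $1$ or $3$ and $2$. They meet only at the singular point, with multiplicity $4$ or $6$. Any splitting of the branches of a $D_4$ or $D_5$ gives multiplicity $2$. So the singularity is an $A_7$ or an $A_{11}$, and both curves are smooth.

Let $(X,p)$ be the quartic or the cubic, marked at the point of contact. Once $p$ and the line are fixed, the hyperflex condition on the quartic is linear. The quartics $(X,p)$ therefore form an irreducible family. It has dimension $12-7=5$ by Proposition~\ref{prop:count}, since $(X,p)$ determines the quintic.

Among the cubics, every $(X,p)\in\M_{1,1}$ occurs. Indeed, embed $X$ by $|3p+\eta|$, where $\eta$ has order two. Then $6p$ is cut out by a conic, and this conic is smooth because no line meets $X$ only at $p$.

Stabilization contracts the line or conic, and so forgets one of the two conjugate points on the tail. A general tail becomes a general one-pointed hyperelliptic curve of genus $3$ or $5$. We obtain $B_6$ and $B_8$, of dimensions $5+6$ and $1+10$.
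\end{proof}

\subsection{Irreducible quintics with one singular point}
Let $\Sigma_\xi$ be the locus of irreducible quintics whose only singular point has type $\xi$.

\begin{proposition}\label{prop:irr}
For $\xi=A_1,\dots,A_8,D_4,D_5$, the closure of $\Lim(\Sigma_\xi)$ is irreducible of dimension $11$. It equals
\[
B_1,\ B_3,\ B_9,\ B_4,\ B_{11},\ B_5,\ B_{12},\ B_7,\ B_{13},\ B_{10},
\]
respectively. For $n\ge9$, the set $\Lim(\Sigma_{A_n})\cap\Delta$ has dimension at most $10$.
\end{proposition}

The proof occupies this subsection. Let $C\in\Sigma_\xi$ have singular point $o$ of index $n$, let $X$ be its pointed normalization, and let $H$ be the class of a line on $X$. We place $X$ in an irreducible locus $N_\xi$, and then show by counting dimensions that a general member of $N_\xi$ occurs.

\subsubsection{Projecting from the singular point}
If $\xi$ is $D_4$ or $D_5$, then $X$ has genus 3, and projection from $o$ has degree 2. So $X$ is hyperelliptic.

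Let $\xi=A_n$ and $\delta=\lceil n/2\rceil$. Then $X$ has genus $6-\delta$, so $n\le12$. If $n$ is odd, there are two marked points $p,q$, and we set $E=p+q$. If $n$ is even, there is one marked point $p$, and we set $E=2p$. The conductor is $\delta E$, so
\[
K_X\sim 2H-\delta E.
\]
The lines through $o$ give a base point free $g^1_3$ in $|H-E|$. Hence $X$ is not hyperelliptic when $\delta\le3$.

Suppose $n\ge3$, and write $C$ near $o$ as $v^2=u^{n+1}$. Near the marked points, $u$ has divisor $E$ and $v$ has divisor $\frac{n+1}2E$. Choose projective coordinates with $o=(0:0:1)$ such that the smooth germ $v=0$ is $y=\kappa x^2+O(x^3)$ in the chart $z=1$. Then $x$ has divisor $E$ near the marked points, and $y$ vanishes on $2E$. Moreover,
\begin{equation}\label{eq:osc}
yz-\kappa x^2\ \text{ vanishes on }3E\quad\text{if }n\ge5.
\end{equation}
The divisor of $y$ is $2E+r$ for some point $r$. Thus the $g^1_3$ contains $E+r$, and
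\[
K_X\sim(4-\delta)E+2r.
\]
It follows that $X$ belongs to the locus $N_\xi$ of smooth pointed curves defined in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l l c}
\hline
$\xi$ & $N_\xi$ & $\dim N_\xi$\\
\hline
$A_3,\ A_4$ & Maroni special of genus 4, with $E$ in a fiber of the $g^1_3$ & $9,\ 8$\\
$A_5,\ A_6$ & plane quartic, with $K_X\sim E+2r$ for some point $r$ & $7,\ 6$\\
$A_7,\ A_8$ & genus 2, with two points or one point & $5,\ 4$\\
$D_4,\ D_5$ & hyperelliptic of genus 3, with three or two points & $8,\ 7$\\
\hline
\end{tabular}
\end{center}

In the first two rows, the curve has $8$ or $6$ moduli. The divisor $E$ moves in one parameter when $n$ is odd, and has finitely many positions when $n$ is even. This gives the listed dimensions. In every row we find $\dim N_\xi=12-n$.

These loci are irreducible. This is clear in the last two rows. In the first row, the automorphisms of the quadric cone let us fix $E$ as a subscheme of a ruling. Containing $E$ is then a linear condition on the cubic section $X$. In the second row, fix $E$ as a subscheme of a line $\ell$. As $r$ moves in $\ell$, the quartic forms vanishing on the divisor $E+2r$ of $\ell$ make up a vector bundle over $\ell$. An open subset of this bundle maps onto $N_\xi$.

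For $\xi=A_1$ or $A_2$, let $N_\xi$ simply be the set of pointed normalizations of members of $\Sigma_\xi$. It is irreducible too, because fixing $o$ and its tangent cone leaves an open subset of a linear system.

\subsubsection{Recovering the quintic}\label{sec:recover}
We claim that for $n\le8$, the pointed curve $X$ determines $C$ up to projective equivalence and finitely many choices. The marked points determine the conductor, hence the class $2H$. So there are finitely many choices for $H$. If $X$ has genus at least 3, then $h^0(H)=3$ by Clifford's theorem and Riemann--Roch, and $H$ determines $C$.

In genus 2, we have $H^0(H-E)=\langle x,y\rangle$ and $H^0(H-2E)=\langle y\rangle$. Two plane models with the same $H$ may therefore be written as $(x:y:z)$ and $(x:y:z')$. The constant $\kappa$ in \eqref{eq:osc} is non-zero, because $y$ cannot vanish on a divisor of degree 6. Rescale $z$ and $z'$ so that both $yz-x^2$ and $yz'-x^2$ vanish on $3E$. Then $y$ has divisor exactly $2E$ near the marked points, and $y(z-z')$ vanishes on $3E$. So $z-z'$ lies in $H^0(H-E)=\langle x,y\rangle$, and the two models are equivalent.

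\subsubsection{Existence}\label{sec:exist}
Consider the quintic
\[
z(yz-x^2)^2+2xy^2(yz-x^2)+y^5=0,
\]
a classical example of a curve with an $A_{12}$ point. To check the singularity, set $z=1$ and $u=y-x^2+xy^2$. The equation becomes $u^2+y^4u-xy^6=0$. If $x$ and $u$ have weights $2$ and $13$, its left side is $u^2-x^{13}$ plus terms of higher weight. This point is unibranch with $\delta=6$, so the quintic is integral and has no other singularity. By Lemma~\ref{lem:versal}, the local deformation $u^2=x^{n+1}(x^{12-n}-t)$ is induced by a family of quintics. Hence $\Sigma_{A_n}$ is non-empty for every $n\le12$.

For $D_4$ and $D_5$, take $z^2f_3+zf_4+f_5=0$, where $f_3$ is $xy(x+y)$ or $xy^2$, and $f_4,f_5$ are general forms in $x,y$. This curve has the required singularity at $(0:0:1)$. It is smooth elsewhere by Bertini's theorem, and irreducible by Proposition~\ref{prop:red}.

\subsubsection{Attaching the tails}
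Let $n\le8$. The locus $\Sigma_\xi$ is non-empty, and it is open among the quintics whose only singularity is $\xi$. So $\Sigma_\xi/\PGL_3$ has dimension $12-n$ by Proposition~\ref{prop:count}. By \S\ref{sec:recover}, the pointed normalizations form a constructible set of the same dimension. They are therefore dense in $N_\xi$.

By Proposition~\ref{prop:tails}, $\Lim(\Sigma_\xi)$ has the same closure as the set of curves obtained by gluing a member of $N_\xi$ to a member of $T_\xi$. (For $A_1$, this just identifies the two marked points.) Gluing is finite, so this closure is irreducible of dimension $(12-n)+(n-1)=11$. The definitions of $N_\xi$ and $T_\xi$ give the columns $X$ and $Y$ of Table~\ref{tab:main}.

For $n=9,10,11$, the pointed normalization lies in $\M_{1,2}$, lies in $\M_{1,1}$, or is $(\P^1,0,\infty)$. The limits then have dimension at most $2+8$, $1+9$, or $0+10$. For $n=12$, they lie in the closure of the hyperelliptic locus of genus 6. That closure is irreducible of dimension 11 and is not contained in $\Delta$, so it meets $\Delta$ in dimension at most 10. This proves Proposition~\ref{prop:irr}.\qed

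\subsection{The double conic}
\begin{proposition}\label{prop:conic}
If $C$ is the quintic of type \textup{(III)}, then the closure of $\Lim(C)$ is $B_2$.
\end{proposition}
The locus $B_2$ is irreducible of dimension $9+2=11$. To prove the proposition, we replace the double conic by a reduced curve on a ruled surface.

Set $h=yz-x^2$, and let $R$ be the conic $h=0$. Let $V=\langle y^3,z^3\rangle$, and let $W\subset S_5$ be a complement to $hS_3$. Restriction to $R\cong\P^1$ identifies $W$ with the binary forms of degree 10. On $R$, the form $x$ has two simple zeros, $(0:1:0)$ and $(0:0:1)$. An element of $V$ is determined by its values at these points, and these values are arbitrary.

Let $P\to\P^2$ be the $\P^1$-bundle that compactifies the total space of $\O(2)$. Give it fiber coordinates $(v:w)$, with $v=0$ at infinity. For $(c,f)\in V\times W$, define a curve in the ruled surface $P|_R$ by
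\[
\Gamma_{c,f}:\quad xw^2+cvw+fv^2=0.
\]
It meets $v=0$ transversally, at the two points $p_1,p_2$ over the zeros of $x$.

\begin{lemma}\label{lem:gamma}
If $(c,f)\ne0$, then $\Gamma_{c,f}$ is reduced, and the family over $V\times W$ is versal at it. The smooth members are hyperelliptic of genus $5$. A general two-pointed hyperelliptic curve of genus $5$ is isomorphic to some $(\Gamma_{c,f},p_1,p_2)$.
\end{lemma}
\begin{proof}
Let $\Phi=c^2-4xf$, a binary form of degree 12 on $R$. If $\Phi=0$, then $c$ vanishes at the zeros of $x$, so $c=0$ and $f=0$. Thus $\Phi\neq0$.

The singular scheme $Z$ lies in the chart $v=1$. It is cut out there by $G=xw^2+cw+f$ and its derivatives $G_w$ and $G_s$, where $s$ is a local coordinate on $R$. Regard $\O_Z$ as an $\O_R$-algebra, and let $\O_{Z'}$ be the image of $\O_R$ in it. The identity
\[
\Phi=G_w^2-4xG
\]
shows that $\Phi$ and $d\Phi/ds$ vanish on $Z$. Hence $Z'\subset R$ has length at most $11$, and $W$ surjects onto $\O_{Z'}$.

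Consider the quotient $\O_Z/\O_{Z'}$. Since $G_w=2xw+c$, it is supported at the zeros of $x$. At such a zero, $G_s$ is quadratic in $w$ with a unit as leading coefficient. So the quotient is generated there by $w$, and the relation $G_w=0$ shows that it is killed by $x$. It is therefore spanned over $\CC$ by $y^3w$ and $z^3w$. This proves that $Z$ is finite, so that $\Gamma_{c,f}$ is reduced, and that the variations of $c$ and $f$ span $\O_Z$.

Now write a general two-pointed hyperelliptic curve of genus 5 as a double cover $u^2=\Phi$ of $R$, with the marked points over the zeros of $x$. Choose $c\in V$ such that $c=-u$ at both marked points. Then $c^2-\Phi=4xf$ on $R$ for some $f\in W$. As $\Phi$ has simple roots, $Z$ is empty and $\Gamma_{c,f}$ is smooth. The substitution $u=2xw+c$ identifies it with the given curve. On $\Gamma_{c,f}$ we have $u=-c-2f/w$, so $p_1$ and $p_2$ go to the marked points. Finally, this shows that the general member of the family is hyperelliptic of genus 5, and hence so is every smooth member.
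\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conic}]
Let $F_t$ be a smoothing of $F_0=xh^2$. The $\GL_3$-orbit of $F_0$ is open among the products of a linear form and the square of a quadratic form. Its tangent space is thus $h(hS_1+xS_2)$. Since $hS_1+xS_2$ is the cubic part of the ideal $(x,yz)$, the space $hV+W$ is a complement to this tangent space. By the implicit function theorem, a change of coordinates depending on $t$ puts $F_t-F_0$ in $hV+W$. After the base change $t\mapsto t^2$, we can then write
\begin{equation}\label{eq:normal}
F_t=xh^2+t^mc_th+t^{2m}f_t,\qquad (c_t,f_t)\in V\times W,\quad (c_0,f_0)\ne0,
\end{equation}
for some integer $m\ge1$.

Consider the family of curves in $P$ given by
\[
hv=t^mw,\qquad xw^2+c_tvw+f_tv^2=0.
\]
It is flat, being a complete intersection with one-dimensional fibers. For $t\ne0$, its fiber projects isomorphically onto $F_t=0$. Its central fiber is $\Gamma\cup L$, where $\Gamma=\Gamma_{c_0,f_0}$ and $L$ is the line $v=x=0$. These meet only at $p_1$ and $p_2$. Near these points, set $w=1$ and take $x,h,v$ as local coordinates on $P$. The second equation eliminates $x$, and the family becomes $hv=t^m$. So $p_1$ and $p_2$ are nodes.

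By \ref{T2}, the stable limit of $F_t$ is obtained by attaching certain tails to the normalization of $\Gamma$, identifying $p_1$ with $p_2$, and stabilizing. By Lemmas~\ref{lem:lift} and~\ref{lem:gamma}, the same tails occur in a smoothing of $\Gamma$ by curves $\Gamma_{c,f}$. Identifying $p_1$ with $p_2$ in these smooth curves gives a family in $B_2$ with the same stable limit as $F_t$. Hence $\Lim(C)\subset B_2$.

Conversely, suppose $\Gamma_{c,f}$ is smooth, and use \eqref{eq:normal} with $m=1$ and $(c_t,f_t)=(c,f)$. The only singularities of the central fiber in $P$ are the two nodes, and the equation $hv=t$ smooths them. So $F_t$ is smooth for small $t\neq0$. Its stable limit is $\Gamma_{c,f}$ with $p_1$ and $p_2$ identified. By Lemma~\ref{lem:gamma}, these curves are dense in $B_2$.
\end{proof}

\subsection{Assembling the boundary}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:red}, \ref{prop:irr} and~\ref{prop:conic}, each $B_i$ is irreducible of dimension 11 and lies in $\overline Q\cap\Delta$. Together with Propositions~\ref{prop:git} and~\ref{prop:count}, they show that the rest of $\overline Q\cap\Delta$ has dimension at most 10.

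The locus $\overline Q$ is irreducible of dimension $20-8=12$, since a smooth quintic has finitely many plane models by the argument of \S\ref{sec:recover}. As $\Delta$ is a Cartier divisor not containing $\overline Q$, every component of $\overline Q\cap\Delta$ has dimension 11. Hence $\overline Q\cap\Delta$ is the union of the $B_i$.

It remains to see that the $B_i$ are distinct. The dual graph of the general member, labeled by genera, separates them except within the groups
\[
\{1,2\},\qquad\{4,7\},\qquad\{5,6\},\qquad\{10,11,12\}.
\]
The normalized component of largest genus is non-hyperelliptic in rows 1, 4 and 11, and hyperelliptic in rows 2, 7, 10 and 12. The node is a Weierstrass point of the hyperelliptic component in row 5 but not in row 6. The two nodes are conjugate on the genus 3 component in row 12 but not in row 10.
\end{proof}

\begin{remark}
The argument also recovers Griffin's theorem \cite{Gri} that $\overline Q\cap\M_6$ consists of $Q$ and the hyperelliptic curves. Limits from type (III) are singular. A smooth limit from a singular quintic of type (I) or (II) needs a tail of genus 6. By Propositions~\ref{prop:tails} and~\ref{prop:count}, such a tail occurs only at an $A_{12}$ point, and it is hyperelliptic. The quintic of \S\ref{sec:exist} produces every hyperelliptic curve of genus~6.
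\end{remark}

\begin{thebibliography}{99}

\bibitem{ADL} K.~Ascher, K.~DeVleming, and Y.~Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, arXiv:1909.04576.

\bibitem{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek, and R.~Laza, \emph{Complete moduli of cubic threefolds and their intermediate Jacobians}, arXiv:1510.08891.

\bibitem{CML1} S.~Casalaina-Martin and R.~Laza, \emph{The moduli space of cubic threefolds via degenerations of the intermediate Jacobian}, J. Reine Angew. Math. \textbf{633} (2009), 29--65.

\bibitem{CML2} S.~Casalaina-Martin and R.~Laza, \emph{Simultaneous semi-stable reduction for curves with ADE singularities}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2271--2295.

\bibitem{Deo} A.~Deopurkar, \emph{Covers of stacky curves and limits of plane quintics}, Trans. Amer. Math. Soc. \textbf{371} (2019), 549--588; arXiv:1507.03252.

\bibitem{Dim} A.~Dimca, \emph{Versality, bounds of global Tjurina numbers and logarithmic vector fields along hypersurfaces with isolated singularities}, arXiv:1904.00686.

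\bibitem{EGH} D.~Eisenbud, M.~Green, and J.~Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. (N.S.) \textbf{33} (1996), 295--324.

\bibitem{Fed} M.~Fedorchuk, \emph{Moduli spaces of hyperelliptic curves with A and D singularities}, arXiv:1007.4828.

\bibitem{GLS} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem{Gri} E.~Griffin, \emph{Families of quintic surfaces and curves}, Compositio Math. \textbf{55} (1985), 33--62.

\bibitem{Hac} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004), 213--257.

\bibitem{Has} B.~Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. \textbf{520} (2000), 169--194.

\bibitem{Laz} R.~Laza, \emph{Deformations of singularities and variation of GIT quotients}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2109--2161.

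\bibitem{GIT} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Sha} J.~Shah, \emph{A complete moduli space for K3 surfaces of degree 2}, Ann. of Math. (2) \textbf{112} (1980), 485--510.

\end{thebibliography}

\end{document}
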